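\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\floatstyle{boxed}
\newfloat{Problem}{H}{prb}
\newfloat{Protocol}{H}{prt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\odisc}{\mathsf{odisc}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\vS}{\vec{S}}

\title{A Counting Proof of Super-Logarithmic Lower Bounds\\ for the Generalized Multiphase Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ko's theorem \cite{Ko25} that one-way hardness under a product distribution lifts to a super-logarithmic dynamic cell-probe lower bound. Under the same hypothesis we obtain the slightly stronger trade-off $t_q=\Omega((\log n/\log(wt_u))^{3/2})$. Both halves of the original argument are replaced.
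\begin{itemize}
\item The simulation theorem, which rested on Chebyshev polynomials and the Peak-to-Average Lemma, becomes two pigeonhole steps and two union bounds. The idea is to run the chronogram on frequently read cells as well as on recently written ones.
\item The information-theoretic communication lower bound becomes one application of Cauchy--Schwarz and one of Hoeffding's inequality.
\end{itemize}
\end{abstract}

\section{Introduction}

Our subject is a generalization, due to Ko \cite{Ko25}, of P\u{a}tra\c{s}cu's Multiphase Problem \cite{Pat10}. It is specified by a function $f:\{0,1\}^n\times\{0,1\}^n\to\{\pm1\}$ and a block length $k$.
\begin{Problem}
\begin{itemize}
\item A list $\vS=(S_1,\dots,S_m)$ of $n$-bit strings is fixed. The initial memory and all algorithms may depend on it.
\item A string $T\in\{0,1\}^n$ arrives in $n/k$ updates of $k$ bits. Each update makes at most $t_u$ probes.
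\item A query names $Q\in[m]$ and must return $f(S_Q,T)$.
\end{itemize}
\caption{Generalized Multiphase Problem}\label{prob:gmp}
\end{Problem}
We work in the cell-probe model \cite{Yao81}, with cells of $w=\Omega(\log n)$ bits and addresses of $O(w)$ bits. The query time $t_q$ is the expected number of probes for a uniform $Q$ under the input distribution below, so our bound also applies to worst-case query time. In \cite{Ko25}, $f$ is an outer function composed with a gadget on each block. We will not need that structure.

\subsection{Our Result}

We first recall the hypothesis of \cite{Ko25}. The updates are grouped into epochs $\ell,\ell-1,\dots,1$, in order of arrival. Epoch $i$ has $n_i=\gamma^i$ updates, with rounding absorbed by epoch $\ell$, and the ratio $\gamma=(wt_u)^{\Theta(1)}$ is chosen in the proof. As in \cite{Ko25}, the number of updates is $n^{\Omega(1)}$,\footnote{The proof there uses $n_i=\Omega(n^{1/3})$ for $i\ge\ell/3$.} so that
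\begin{equation}\label{eq:ell}
\gamma^\ell\le n\qquad\text{and}\qquad \ell\log\gamma=\Theta(\log n).
\end{equation}
The strings $S_1,\dots,S_m$ are independent copies of a random string $s$, and all blocks of all strings, including $T$, are independent. Write $s^i,T_i$ for the blocks of epoch $i$ and $s^{-i},T_{-i}$ for the other blocks. With $s^{-i}$ and $T_{-i}$ fixed, center each row of $f$ by setting\footnote{This is the matrix of \cite{Ko25}, with the majority value determined row by row so that the entries lie in $[-1,1]$. Using one majority value for all rows can only increase the discrepancy, so that reading is covered too.}
\[
\mu(s^i):=\E_{T_i}[f(s,T)],\qquad \Psi_i(s^i,T_i):=\frac{f(s,T)-\mu(s^i)}{1+|\mu(s^i)|}.
\]
The \emph{one-way discrepancy} of this matrix is
\[
\odisc_C(\Psi_i):=\max_M\ \E_{s^i}\E_M\big|\E_{T_i}[\Psi_i(s^i,T_i)\mid M]\big|,
\]
where $M$ ranges over functions of $T_i$ with fewer than $C$ output bits.

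\begin{definition}[\cite{Ko25}]\label{def:hard}
The function $f$ is \emph{hard} if there are constants $a,\rho>0$ and a number $\beta\ge2^{-o(\sqrt{\log n})}$ for which the following is true. For every $i\in[\ell/3,\ell]$, with probability at least $2\rho$ over $(s^{-i},T_{-i})$, both of these conditions hold:
\begin{itemize}
\item (Balanced) $|\mu(s^i)|<\frac{1-\beta}{1+\beta}$, except with probability at most $n^{-2}$ over $s^i$.
\item (Low Discrepancy) $\odisc_{C_i}(\Psi_i)\le n^{-2}$, where $C_i:=n_i/\log^a n$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be hard and let $m=\Omega(n^{0.99})$. Every data structure for Problem~\ref{prob:gmp} satisfies
\[
t_q=\Omega\left(\Big(\frac{\log n}{\log(wt_u)}\Big)^{3/2}\right),
\qquad\text{and in particular}\qquad
t_q=\Omega\left(\frac{\log^{3/2}n}{\log^2(wt_u)}\right).
\]
\end{theorem}
The second bound is the main theorem of \cite{Ko25} (Theorem 3.1 there).

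\subsubsection{Comparison with Previous Results}

Fredman and Saks \cite{FS89} introduced the chronogram method. Larsen \cite{Lar12} combined it with cell sampling \cite{Sie04,PTW10} to pass the logarithmic barrier for queries with long answers. Larsen, Weinstein and Yu \cite{LWY20} reached $\tilde\Omega(\log^{3/2}n)$ for Boolean queries through a one-way simulation theorem, which Larsen and Yu \cite{LY25} extended to unbalanced answers. The proof in \cite{Ko25} invokes that theorem, and then handles the dependence of the message on $\vS$ with information-theoretic tools originating in \cite{KW20}.

\paragraph{Later work}
Ko \cite{Ko26a} has since proved the higher bound $\Omega((\log n/\log(wt_u))^2)$ for Inner Product, with extensions to Disjointness in \cite{Ko26b,Ko26c,Ko26d}. These proofs also avoid the Peak-to-Average Lemma. They add a round in which the querier sends her transcript back for verification, and they analyze the resulting interactive game by information theory. The lifting theorem of \cite{Ko26a} accordingly has a different hypothesis, namely $m=n^{1+\Omega(1)}$ and small discrepancy under all product distributions of large min-entropy. Definition~\ref{def:hard} allows no message from the querier. Our proof stays within that definition, and needs neither interaction nor entropy.

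A recent preprint \cite{RP26} obtains a tight bound for two-dimensional range parity from a one-way game on batches of queries. We have not determined whether its method extends to every hard $f$, and we do not claim that the exponent $3/2$ is optimal.

\subsection{Technical Contribution}

\subsubsection{The obstacle in one-way simulations}
Hide epoch $i$ from the querier, Alice. Bob, who knows the memory, sends her the cells written after epoch $i$ and a sample of those written during it. If a query reads only $r$ cells of the epoch, Alice now simulates about a $\gamma^{-r}$ fraction of the queries correctly. The others read a \emph{stale} cell, whose content she has wrong, and she cannot tell which queries these are. In \cite{LWY20}, the Peak-to-Average Lemma supplies a few cells whose contents bias the answer, and a second sample reveals them.

\subsubsection{Checking only the hot cells}
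We keep these two stages, but name the cells to be checked explicitly. Alice simulates \emph{all} $m$ queries, and calls a cell \emph{hot} if at least a $\gamma^{-i-3r}$ fraction of her simulations read it. There are only about $\gamma^i$ stale cells, so those that are not hot spoil about a $\gamma^{-3r}$ fraction of the queries. This is negligible next to $\gamma^{-r}$, so she needs to check only hot cells.

There are about $\gamma^{i+3r}$ hot cells, which is the size of an epoch $3r$ steps older. Once frequently read cells are included in the chronogram, probes to hot cells can be charged to a window of $O(r)$ consecutive epochs. A typical correct simulation therefore has only $r^2$ cells to check. Checking them costs a factor $\gamma^{-r^2}$ in advantage, which we can afford for $r\approx\sqrt\ell$. Thus $t_q\gtrsim r\ell\approx\ell^{3/2}$.

Separating heavily and lightly probed locations is a familiar device, used for instance for locally decodable codes \cite{KT00}. Discarding the simulations that fail a check follows \cite{Ko26a}, and our padding of labels plays the role of the equalizing coin of \cite{Ko26c,Ko26d}. To our knowledge, the charging of hot cells to a window of epochs is new.

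\subsubsection{Removing the dependence on $\vS$}
The Cauchy--Schwarz step common in discrepancy bounds (e.g., \cite{BNS92}) bounds the squared advantage by an average of correlations between pairs of columns of the matrix. Each correlation is a mean over $m$ independent rows. It concentrates so sharply that a message of $\sqrt n$ bits cannot exploit the exceptions.

\section{Preliminary}

Throughout, $n$ is sufficiently large and $t_u\ge1$. Data structures are deterministic; zero-error randomized ones reduce to this case by fixing their coins. We quote one standard inequality.

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
The mean of $m$ independent $[-1,1]$-valued random variables exceeds its expectation by more than $\delta>0$ with probability at most $e^{-m\delta^2/2}$.
\end{fact}

For fixed $\vS$, a query $q$ is a decision tree, so it can be run on any memory state $V$. We stop every such run after $w^2$ probes. Let $P_q(V)$ be the set of cells it reads, and let $A_q(V)\in\{-1,0,1\}$ be its answer, with $0$ meaning that it gave none. Define
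\[
\Hot_j(V):=\big\{c:\ \Pr_Q[c\in P_Q(V)]\ge\gamma^{-j}\big\}.
\]

\begin{fact}\label{fact:hot}
We have $|\Hot_j(V)|\le w^2\gamma^j$. For every set $Z$ of cells, at most a $|Z|\gamma^{-j}$ fraction of the queries read a cell of $Z\setminus\Hot_j(V)$ when run on $V$.
\end{fact}
\begin{proof}
The first statement holds because $\sum_c\Pr_Q[c\in P_Q(V)]\le w^2$. The second is a union bound.
\end{proof}

\section{Proof of Main Theorem}

\paragraph{Epochs}
Take any integer $\gamma=(wt_u)^{\Theta(1)}$ with $\gamma\ge w^4t_u\log^a n$. By \eqref{eq:ell} we have $\ell\le w$, and our goal is $t_q=\Omega(\ell^{3/2})$.

\paragraph{Notations}
Let $i\in[\ell/3,\ell]$. Call $(s,T)$ \emph{live} for epoch $i$ if $(s^{-i},T_{-i})$ meets both conditions of Definition~\ref{def:hard} and $|\mu(s^i)|<\frac{1-\beta}{1+\beta}$. This event has probability at least $\rho$ and does not depend on $T_i$. Let $\Phi_i(s,T):=\Psi_i(s^i,T_i)$ on live pairs, and $\Phi_i(s,T):=0$ otherwise. Since $f\Psi_i\ge(1-|\mu|)/(1+|\mu|)$,
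\begin{equation}\label{eq:sign}
|\Phi_i|\le1,\qquad f\Phi_i\ge0\ \text{ everywhere},\qquad f\Phi_i\ge\beta\ \text{ on live pairs}.
\end{equation}
Averaging the discrepancy condition over $s^{-i}$ shows that, for every fixed $T_{-i}$ and every function $M$ of $T_i$ with fewer than $C_i$ output bits,
\begin{equation}\label{eq:disc}
\E_s\E_M\big|\E_{T_i}[\Phi_i(s,T)\mid M]\big|\le n^{-2}.
\end{equation}

\paragraph{High Level Proof Strategy}
We use the following game from \cite{LWY20,LY25,Ko25}.
\begin{Protocol}
\begin{itemize}
\item Bob sees $\vS$ and $T$. He sends a message $M$ whose length is fixed and less than $C_i$.
\item Alice sees $\vS$, $T_{-i}$, $M$ and a uniform $Q\in[m]$. She outputs $B\in\{-1,0,1\}$.
\item Both players are deterministic. Their \emph{advantage} is $\E[B\cdot\Phi_i(S_Q,T)]$.
\end{itemize}
\caption{The one-way game for epoch $i$}
\end{Protocol}
Section~\ref{sec:sim} turns a fast data structure into a protocol with advantage at least $n^{-0.03}$. Section~\ref{sec:lb} shows that no protocol has advantage above $2n^{-0.1}$.

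\subsection{One-way Simulation Theorem}\label{sec:sim}

\begin{theorem}\label{thm:sim}
Let $\ell\ge100$ and $r:=\lfloor\sqrt\ell/10\rfloor$. If $t_q\le\rho\,\ell r/114$, then the game for some epoch $i\in[\ell/3,\ell/2]$ has a protocol with advantage at least $n^{-0.03}$.
\end{theorem}

Let $U$ be the memory after all updates, and let $W_j$ be the set of cells written in epoch $j$. For $j<\ell$, put
\[
L_j:=W_1\cup\dots\cup W_j\cup\Hot_j(U).
\]
These sets are determined by $(\vS,T)$, increase with $j$, and satisfy $|L_j|\le(2t_u+w^2)\gamma^j$. Call a query $q$ \emph{useful} for epoch $i$ if $(S_q,T)$ is live and
\begin{equation}\label{eq:useful}
A_q(U)\ne0,\qquad |P_q(U)\cap(L_i\setminus L_{i-1})|\le r,\qquad |P_q(U)\cap(L_{i+6r}\setminus L_{i-1})|\le r^2 .
\end{equation}

\begin{claim}\label{cl:epoch}
For some $i\in[\ell/3,\ell/2]$, we have $\Pr_{\vS,T,Q}[Q\text{ is useful for epoch }i]\ge\rho/2$.
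\end{claim}
\begin{proof}
Pick $i$ uniformly among the integers in this range. There are at least $\ell/7$ of them, and each has $i+6r<\ell$. A cell lies in $L_i\setminus L_{i-1}$ for at most one $i$, and in $L_{i+6r}\setminus L_{i-1}$ for at most $7r$ values of $i$. The two intersections in \eqref{eq:useful} thus have expected sizes at most $7t_q/\ell$ and $49rt_q/\ell$. By Markov's inequality, \eqref{eq:useful} fails with probability at most
\[
\frac{t_q}{w^2}+\frac{7t_q}{\ell r}+\frac{49t_q}{\ell r}\le\frac{57t_q}{\ell r}\le\frac\rho2,
\]
whereas $(S_Q,T)$ is live with probability at least $\rho$.
\end{proof}

Fix this $i$. Since $|W_i|\le t_u\gamma^i$, Bob can cut the address space into $\gamma$ intervals, called \emph{pages}, each holding at most $t_u\gamma^{i-1}$ cells of $W_i$. He \emph{opens} a page by sending the addresses and final contents of those cells. The \emph{$d$-label} of a set of at most $d$ cells lists the page of each cell, in address order, padded to length $d$ with copies of the first page. Thus $d$-labels are elements of $[\gamma]^d$.

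Alice can compute the memory $U^0$ as it was just before epoch $i$, and $U^0$ agrees with $U$ outside $L_{i-1}\cup W_i$. So once she has the cells of $L_{i-1}$, she knows $U$ on the whole of every opened page.

\begin{Protocol}
\begin{enumerate}
\item \textbf{Cache.} Bob sends the page boundaries, and the addresses and final contents of $L_{i-1}$.
\item \textbf{Sample.} Bob finds the most frequent $r$-label of $P_q(U)\cap(L_i\setminus L_{i-1})$ among the useful queries $q$. He sends it and opens its pages. Let $V$ be the memory that equals $U$ on these pages and on $L_{i-1}$, and equals $U^0$ elsewhere. Both players compute $V$ and
\[
H:=\Hot_{i+3r}(V)\setminus L_{i-1}.
\]
\item \textbf{Check.} If $|P_q(V)\cap H|\le r^2$, the \emph{type} of $q$ is the $r^2$-label of $P_q(V)\cap H$. If in addition $V$ and $U$ agree on $P_q(V)\cap H$, then $q$ \emph{passes}. Bob finds the $\sigma\in[\gamma]^{r^2}$ that maximizes
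\[
\Delta_\sigma:=\frac1m\sum_{q\text{ passes and has type }\sigma}A_q(V)\,\Phi_i(S_q,T).
\]
He sends $\sigma$ and opens its pages. The memory $V$ is left unchanged.
\item \textbf{Output.} Alice outputs $A_Q(V)$ if $Q$ has type $\sigma$ and passes, and $0$ otherwise.
\end{enumerate}
\caption{The simulation (ties are broken by a fixed rule)}
\end{Protocol}

Alice can carry out the last step. She computes the type of $Q$ from $V$ and $H$, and if it is $\sigma$, then every cell she must check lies on an opened page.

\begin{claim}\label{cl:count}
Fix $\vS$ and $T$, and let $\alpha$ be the fraction of useful queries. Then $\sum_\sigma\Delta_\sigma\ge\alpha\beta\gamma^{-r}-\gamma^{-2r}$.
\end{claim}
\begin{proof}
Let $Z$ be the set of \emph{stale} cells, those on which $V$ and $U$ differ. Then $Z\subseteq W_i\setminus L_{i-1}$, and $Z$ avoids the pages of Step 2. If either $P_q(U)$ or $P_q(V)$ avoids $Z$, the runs of $q$ on $U$ and on $V$ are identical.

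\emph{Few passing queries contribute negatively.} If the two runs are identical, then $A_q(V)$ is $0$ or $f(S_q,T)$, so the term of $q$ is nonnegative by \eqref{eq:sign}. Any other passing query reads a stale cell when run on $V$. This cell is outside $H$, because the query passes, and it is outside $L_{i-1}$. Hence it lies in $Z\setminus\Hot_{i+3r}(V)$. By Fact~\ref{fact:hot}, the fraction of such queries is at most $|Z|\gamma^{-i-3r}\le t_u\gamma^{-3r}$. Each of their terms is at least $-1$.

\emph{Many passing queries contribute at least $\beta$.} At least an $\alpha\gamma^{-r}$ fraction of all queries are useful and have the label of Step 2. For these, $P_q(U)$ avoids $Z$, so their two runs are identical. Discard those that read a cell of $H\setminus\Hot_{i+6r}(U)$. By Fact~\ref{fact:hot}, this removes at most a $|H|\gamma^{-i-6r}\le w^2\gamma^{-3r}$ fraction of all queries. Each remaining query has
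\[
P_q(V)\cap H\subseteq P_q(U)\cap(L_{i+6r}\setminus L_{i-1})
\]
and reads no stale cell. By \eqref{eq:useful} it passes and answers $f(S_q,T)$, so by \eqref{eq:sign} its term is at least $\beta$.

Altogether $\sum_\sigma\Delta_\sigma\ge\alpha\beta\gamma^{-r}-(t_u+w^2)\gamma^{-3r}$, and $t_u+w^2\le\gamma\le\gamma^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Bob sends at most $|L_{i-1}|+(r+r^2)t_u\gamma^{i-1}=O(w^2t_u\gamma^{i-1})$ cells, at $O(w)$ bits each. The boundaries and labels take $O(\gamma w)$ more bits. The total is $O(w^3t_u\gamma^{i-1})=O(C_i/w)$, so the message can be padded to a fixed length below $C_i$.

Given $\vS$ and $T$, the advantage is $\max_\sigma\Delta_\sigma\ge\gamma^{-r^2}\sum_\sigma\Delta_\sigma$. By \eqref{eq:ell}, $r\log\gamma=\Omega(\sqrt{\log n})$, and so $\rho\beta/2\ge2\gamma^{-r}$. Claims~\ref{cl:epoch} and~\ref{cl:count} now show that the overall advantage is at least
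\[
\gamma^{-r^2}\Big(\frac{\rho\beta}{2}\gamma^{-r}-\gamma^{-2r}\Big)\ge\gamma^{-r^2-2r}\ge\gamma^{-3\ell/100}\ge n^{-0.03}.\qedhere
\]
\end{proof}

\subsection{Combinatorial Lower Bound}\label{sec:lb}

Inequality \eqref{eq:disc} concerns a fresh string $s$, whereas Bob chooses his message after seeing $S_1,\dots,S_m$. We show that this gains him little.

\begin{theorem}\label{thm:lb}
For $i\in[\ell/3,\ell/2]$, every protocol for epoch $i$ has advantage at most $2n^{-0.1}$.
\end{theorem}
\begin{proof}
It suffices to prove the bound for each fixed $T_{-i}$. Write $X:=T_i$ and $\Phi(s,X):=\Phi_i(s,T)$, and set $\delta:=n^{-0.2}$. Define
\[
G(x,x'):=\E_s[\Phi(s,x)\Phi(s,x')],\qquad G_{\vS}(x,x'):=\frac1m\sum_{q=1}^m\Phi(S_q,x)\Phi(S_q,x').
\]
Given $(\vS,M)$, draw $X'$ as an independent copy of $X$. Since $|B|\le1$ and $B$ is determined by $(\vS,M,Q)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
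\E[B\,\Phi(S_Q,X)]^2\le\E\Big[\E[\Phi(S_Q,X)\mid\vS,M,Q]^2\Big]=\E[G_{\vS}(X,X')].
\end{equation}
For each fixed $\vS$, the message is a function of $X$ alone. Hence \eqref{eq:disc} and $|\Phi|\le1$ give
\begin{equation}\label{eq:fresh}
\E[G(X,X')\mid\vS]=\E_s\E_M\Big[\E_X[\Phi(s,X)\mid M]^2\Big]\le n^{-2}.
\end{equation}

It remains to compare $G_{\vS}$ with $G$. Call $(\vS,x,x')$ \emph{bad} if $G_{\vS}(x,x')>G(x,x')+\delta$. For fixed $x,x'$, Fact~\ref{fact:hoeffding} bounds the probability of this by $e^{-m\delta^2/2}$. Given $\vS$, the messages of probability below $\delta2^{-C_i}$ have total probability at most $\delta$. If $x$ and $x'$ both produce one of the other messages, then
\[
\Pr[X=x,\,X'=x'\mid\vS]\le\delta^{-1}2^{C_i}\Pr[X=x]\Pr[X=x'].
\]
The right-hand side does not depend on $\vS$. Summing over bad pairs and averaging over $\vS$,
\[
\Pr[(\vS,X,X')\text{ is bad}]\le\delta+\delta^{-1}2^{C_i}e^{-m\delta^2/2}=(1+o(1))\delta,
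\]
because $C_i\le\gamma^{\ell/2}\le\sqrt n$ while $m\delta^2=\Omega(n^{0.59})$. Since $G_{\vS}-G\le2$ always, \eqref{eq:fresh} shows that the right-hand side of \eqref{eq:cs} is at most $n^{-2}+\delta+(2+o(1))\delta\le4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\ge100$, then Theorems~\ref{thm:sim} and~\ref{thm:lb} force $t_q>\rho\,\ell r/114$. If $\ell<100$, it is enough that $t_q\ge\rho$, which holds because a query that is live for epoch $\ell$ has a nonconstant answer and must make a probe. In both cases $t_q=\Omega(\ell^{3/2})$, and $\ell=\Theta(\log n/\log(wt_u))$ by \eqref{eq:ell}.
\end{proof}

\section{Applications}

Since the hypothesis is unchanged, Theorem~\ref{thm:main} can replace the main theorem of \cite{Ko25} in each of its applications. For completeness we include the principal one, with the standard Fourier proof of hardness.

\begin{corollary}[cf.\ \cite{Ko25,Ko26a}]
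For Inner Product modulo $2$, with $k=1$, $m=\Omega(n^{0.99})$ and $w=\Theta(\log n)$, we have $\max\{t_u,t_q\}=\Omega((\log n/\log\log n)^{3/2})$.
\end{corollary}
\begin{proof}
We may assume $t_u\le\log^2n$. Take uniform inputs, $a=1$ and $\beta=1/2$. Fix $i\ge\ell/3$, so that $n_i=n^{\Omega(1)}$, and fix any $s^{-i},T_{-i}$. The row $s^i=0$ of $\Psi_i$ vanishes and has probability $2^{-n_i}$. Every other row has $\mu=0$ and equals the character $(-1)^{\langle s^i,\cdot\rangle}$ up to sign. By Parseval's identity, every nonempty $Y\subseteq\{0,1\}^{n_i}$ satisfies
\[
\E_{s^i}\Big[\big(\E_{x\in Y}(-1)^{\langle s^i,x\rangle}\big)^2\Big]=\frac1{|Y|}.
\]
A message partitions the cube into at most $2^{C_i}$ such sets, with probabilities $|Y|2^{-n_i}$. By Cauchy--Schwarz, $\odisc_{C_i}(\Psi_i)\le2^{(C_i-n_i)/2}\le n^{-2}$. So the function is hard, and Theorem~\ref{thm:main} applies.
\end{proof}

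\begin{thebibliography}{LWY20}
\small
\bibitem[BNS92]{BNS92} L.~Babai, N.~Nisan and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 1992.
\bibitem[FS89]{FS89} M.~Fredman and M.~Saks. The cell probe complexity of dynamic data structures. \emph{STOC}, 1989.
\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 1963.
\bibitem[KT00]{KT00} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}, 2000.
\bibitem[Ko25]{Ko25} Y.~K.~Ko. Unifying the landscape of super-logarithmic dynamic cell-probe lower bounds. arXiv:2510.17717, 2025.
\bibitem[Ko26a]{Ko26a} Y.~K.~Ko. An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures. \emph{FOCS}, 2026. arXiv:2603.25914.
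\bibitem[Ko26b]{Ko26b} Y.~K.~Ko. Unconditional Boolean dynamic lower bounds from Disjointness. arXiv:2610.10904, 2026.
\bibitem[Ko26c]{Ko26c} Y.~K.~Ko. Amortized cell-probe lower bounds for dynamic Boolean problems. arXiv:2611.11508, 2026.
\bibitem[Ko26d]{Ko26d} Y.~K.~Ko. A tight superlogarithmic cell-probe bound for a dynamic Boolean problem. arXiv:2612.38361, 2026.
\bibitem[KW20]{KW20} Y.~K.~Ko and O.~Weinstein. An adaptive step toward the Multiphase Conjecture. \emph{FOCS}, 2020.
\bibitem[Lar12]{Lar12} K.~G.~Larsen. The cell probe complexity of dynamic range counting. \emph{STOC}, 2012.
\bibitem[LWY20]{LWY20} K.~G.~Larsen, O.~Weinstein and H.~Yu. Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds. \emph{SIAM J. Comput.}, 2020.
\bibitem[LY25]{LY25} K.~G.~Larsen and H.~Yu. Super-logarithmic lower bounds for dynamic graph problems. \emph{SIAM J. Comput.}, 2025.
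\bibitem[PTW10]{PTW10} R.~Panigrahy, K.~Talwar and U.~Wieder. Lower bounds on near neighbor search via metric expansion. \emph{FOCS}, 2010.
\bibitem[Pat10]{Pat10} M.~P\u{a}tra\c{s}cu. Towards polynomial lower bounds for dynamic problems. \emph{STOC}, 2010.
\bibitem[RP26]{RP26} A tight cell-probe lower bound for dynamic 2D range parity. arXiv:2612.39761, 2026.
\bibitem[Sie04]{Sie04} A.~Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.}, 2004.
\bibitem[Yao81]{Yao81} A.~C.~Yao. Should tables be sorted? \emph{J. ACM}, 1981.
\end{thebibliography}

\end{document}
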